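\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\numpar}[1]{\subsubsection{#1}}

\begin{document}

\title[A form of square zero]{Homotopy Poisson--Chern--Simons theory\\ from a form of square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahner and Saberi obtain the interactions of eleven-dimensional supergravity and its twists from an $L_\infty$ structure on the functions of a generalized Calabi--Yau twofold. We give a short proof that this structure exists. Its vector field $s$ solves $(\omega+d\alpha+s\alpha)^2=0$, and the $L_\infty$ relations follow by differentiating this equation once. The argument also corrects the original statement, which omits a rank condition and the brackets of arity above three. We recover Cederwall's field equation, extend the construction to polynomial pure spinor superfields, and compute both twists of the interacting theory.
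\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The interactions of eleven-dimensional supergravity~\cite{CJS} look complicated in components, and one has long hoped that better variables would make their consistency evident. Pure spinor superfields come close. In~\cite{Ce1,Ce2}, Cederwall wrote a quartic action for a single superfield and checked the master equation by a gamma matrix computation. A different simplification comes from twisting. Costello~\cite{Co} proposed that the maximal twist is Poisson--Chern--Simons theory on $\C^2\times\R^7$, whose only interaction is the Poisson bracket of~$\C^2$. The free limits of the two twists were computed in~\cite{EH,SW}, and interactions for the minimal one were proposed in~\cite{RSW}.

Hahner and Saberi~\cite{HS} explained why these theories resemble one another. They attach to each of them an algebra $W=W^0\oplus W^1\oplus W^2$ with a differential $d=d_0+d_1+d_2$ and an isomorphism $\pi\colon W^2\to W^0$, as on a Calabi--Yau twofold. Their main result is that such data make $A=W^0$ a homotopy Poisson algebra, with brackets
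\begin{equation}\label{eq:HS}
d_0a,\qquad \pi(d_1a\cdot d_1b),\qquad \pi\bigl(d_2a\cdot\pi(d_1b\cdot d_1c)\bigr).
\end{equation}
Their argument builds a $BV_\infty$ structure on~$W$, applies Voronov's higher derived brackets~\cite{Vo} twice, and then evaluates the result. We know of no other proof in this generality.

We replace these steps by one equation. Let $\omega=\pi^{-1}(1)$, and let $\alpha$ be a generic odd element of~$A$. There is exactly one formal vector field $s$ for which $G=\omega+(d+s)\alpha$ squares to zero, and its Taylor series begins with~\eqref{eq:HS}. Applying $d+s$ to $G^2=0$ gives $G\cdot s^2\alpha=0$, and hence $s^2=0$. This is Theorem~\ref{thm:main}. Its proof takes a few lines and quotes no other result.

The statement in~\cite{HS} has to be amended in three ways. First, the list~\eqref{eq:HS} continues as a geometric series. The series stops at arity three for Cederwall's operators, but in general three brackets do not suffice (\S\ref{p:higher}). Second, a rank condition on $\pi$ is needed (\S\ref{p:rank}). It follows from the $BV_\infty$ property asserted in~\cite{HS}, so it costs nothing wherever that assertion holds. Third, \cite{HS} treats $d$ as a derivation of~$W$. This is true in Cederwall's non-minimal variables but false for polynomial superfields (\S\ref{p:leibniz}). Theorem~\ref{thm:flag} removes the assumption, at the price of a nondegeneracy condition and of the closed formula beyond arity two. We verify that condition for eleven-dimensional superspace and both of its twists; we do not prove it for every Gorenstein ring of defect two. As in~\cite{HS}, no integration pairing or action functional is constructed.

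Several ideas here have earlier sources. For a transversely symplectic foliation, the geometric series is due to Oh and Park~\cite{OP}; see~\cite{CS} for a proof by derived brackets. It is classical that a holomorphic symplectic surface is described by a closed two-form of square zero, and closed forms of constant rank are deformed by an $L_\infty$ algebra in~\cite{SZ}. Differentiating a constraint with $d+s$ is the horizontality argument of BRST theory~\cite{BT}. Our \S\ref{sec:flag} is modelled on the superspace Bianchi identities~\cite{DF}, and its contraction $X$ plays the role of Cederwall's field~$\Phi^a$. The first-order interaction was written in minimal variables by Berkovits and Guillen~\cite{BG}.

\subsection*{Structural overview}
The main theorem is proved in~\S\ref{sec:main}, which is independent of the rest. In~\S\ref{sec:flag} we treat the case where the Leibniz rule fails. In~\S\ref{sec:sugra} we turn to supergravity, compute its twists, and compare with Cederwall's equation.

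\section{Poisson--Chern--Simons theories via a quadratic equation}
\label{sec:main}

\subsection{Formal vector fields and the holomorphic case}

\numpar{Conventions}
We work over~$\C$. Signs are governed by total parity, and any cohomological grading is carried along. Our $W^k$ and $d_k$ are the $W^{-k,\bullet}$ and $d'_{-k}$ of~\cite{HS}.

A \emph{formal function} of the generic odd element $\alpha$ of~$A$, with values in a super vector space~$M$, is an element of $\prod_{n\ge0}\operatorname{Hom}(\operatorname{Sym}^n\Pi A,M)$. We call $n$ the \emph{order} and indicate it by a subscript. A formal vector field $s$ is specified by an $A$-valued function $s\alpha$ without constant term. It acts on all formal functions by the chain rule, so it is a derivation of products and graded-commutes with linear maps of~$M$. If $s$ is odd, then $s^2$ is again a vector field, and $(d+s)^2=s^2$ for any differential $d$ on~$M$. Writing
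\[
s\alpha=-\sum_{n\ge1}\frac{1}{n!}\,\mu_n(\alpha,\dots,\alpha),
\]
the $L_\infty$ relations for the brackets $\mu_n$ are the equation $s^2\alpha=0$. An $L_\infty$ structure on a commutative algebra is \emph{homotopy Poisson} if every $\mu_n$ is a derivation in each argument.

\numpar{Calabi--Yau twofolds}
Let $\omega$ be a holomorphic volume form on a complex surface, and let $\alpha$ be an odd $(0,\bullet)$-form. The $(2,\bullet)$ component of $(\omega+d\alpha)^2$ is
\[
2\omega\,\bar\partial\alpha+(\partial\alpha)^2=2\omega\bigl(\bar\partial\alpha+\tfrac12\{\alpha,\alpha\}\bigr).
\]
Its vanishing is the field equation of Poisson--Chern--Simons theory. We will correct $\omega+d\alpha$ so that its square vanishes off shell as well.

\subsection{The homotopy version}

\numpar{Hypotheses}
Let $W=W^0\oplus W^1\oplus W^2$ be a graded supercommutative algebra, and put $A=W^0$. Let $d=d_0+d_1+d_2$ be an odd square-zero derivation, with $d_k$ of degree~$k$. Let $\pi\colon W^2\to A$ be an even isomorphism of $A$-modules that commutes with~$d_0$. Put $\omega=\pi^{-1}(1)$, which is closed, and $\tau=\pi d_2$. We assume the rank condition
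\begin{equation}\label{eq:rank}
\pi(\xi^2)\,\xi=0,\qquad\text{where }\xi=d_1\alpha.
\end{equation}
It is automatic if $W^1$ is locally generated by two odd elements. It also holds whenever $[\pi,d_1]$ is a differential operator of order two, as the $BV_\infty$ structure of~\cite[\S3.2]{HS} requires. Indeed, the triple commutator of $[\pi,d_1]$ with $\alpha,\xi,\xi$ sends $1$ to $-3\pi(\xi^2)\xi$.

\begin{thm}\label{thm:main}
There is a unique odd formal vector field $s$ such that
\[
\bigl(\omega+(d+s)\alpha\bigr)^2=0.
\]
It is given by
\begin{equation}\label{eq:s}
s\alpha=-d_0\alpha-\frac{\pi(d_1\alpha\cdot d_1\alpha)}{2(1+\tau\alpha)},
\end{equation}
it satisfies $s^2=0$, and it makes $A$ a homotopy Poisson algebra.
\end{thm}

\begin{proof}
Put $u=1+\tau\alpha$ and $q=-d_0\alpha-s\alpha$. Then $G=\omega+(d+s)\alpha=-q+\xi+u\omega$, and
\[
G^2=q^2-2q\xi+(\xi^2-2qu\omega).
\]
The component in $W^2$ vanishes if and only if $q=\pi(\xi^2)/2u$, which is~\eqref{eq:s}. For this~$q$ we have $q\xi=0$ by~\eqref{eq:rank}, and so $q^2=\pi(q\xi\cdot\xi)/2u=0$. Thus $G^2=0$.

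Now apply the derivation $d+s$:
\[
0=(d+s)G^2=2G\cdot(d+s)^2\alpha=2G\cdot s^2\alpha.
\]
The component in $W^2$ reads $u\omega\cdot s^2\alpha=0$. Since $u$ is invertible, $s^2\alpha=0$.

Finally, $d_0$, $d_1$ and $\tau$ are derivations and $\pi$ is $A$-linear, so each bracket in~\eqref{eq:s} is a derivation in each argument.
\end{proof}

\numpar{The brackets}
Expanding~\eqref{eq:s} gives $\mu_1=d_0$ and
\[
\mu_n(\alpha,\dots,\alpha)=\tfrac{n!}{2}\,(-\tau\alpha)^{n-2}\,\pi(d_1\alpha\cdot d_1\alpha)\qquad(n\ge2).
\]
Thus $\mu_1$ and $\mu_2$ are the first two entries of~\eqref{eq:HS}. The bracket $\mu_3$ is the third entry, antisymmetrized and normalized. If $\tau a\cdot\tau b=0$ for all $a,b$, there are no further brackets. If $d_2=0$, then $A$ is a dg Poisson algebra.

\subsection{Two counterexamples}

\numpar{The higher brackets are needed}\label{p:higher}
Let $W$ be the de Rham complex of $\R^6$, with coordinates $x,y,t_1,\dots,t_4$. Give $dx$ and $dy$ degree one, and give degree zero to $\phi_1=dt_1-x\,dy$ and to $\phi_j=dt_j$ for $j>1$. Take $\omega=dx\,dy$. Then $\tau=-\partial/\partial\phi_1$ and $[d_0,\tau]=-\partial_{t_1}$. The derivation $d_0+s_1$ kills $\xi$ and sends $\tau\alpha$ to $-\partial_{t_1}\alpha$. Also $[s_1,s_n]\alpha=(d_0+s_1)s_n\alpha$. Hence
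\[
[s_1,s_3]\alpha=-\tfrac12\,\partial_{t_1}\alpha\cdot\pi(\xi^2),\qquad
[s_1,s_4]\alpha=\tau\alpha\cdot\partial_{t_1}\alpha\cdot\pi(\xi^2).
\]
At $\alpha=\phi_1+t_1\phi_2+x\phi_3+y\phi_4$, both are nonzero multiples of $\phi_2\phi_3\phi_4$. By Theorem~\ref{thm:main}, the square of $s_1+s_2+cs_3$ equals $(c-1)[s_1,s_3]$ in order three and $-c[s_1,s_4]$ in order four. So no normalization $c$ makes~\eqref{eq:HS} alone an $L_\infty$ structure.

\numpar{The rank condition is needed}\label{p:rank}
Let $\sigma=\partial_x\wedge(\partial_y+x\partial_z)$ on~$\R^3$. Divide the de Rham complex by the three-forms and by the two-forms killed by~$\sigma$. Grade the quotient by form degree, so that $d=d_1$, and let $\pi$ be contraction with~$\sigma$. Every hypothesis except~\eqref{eq:rank} holds. But $\mu_1=0$, and the Jacobiator of $\mu_2$ on $x,y,z$ is nonzero.

\section{Flag structures without the Leibniz rule}
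\label{sec:flag}

\subsection{Existence}

\numpar{Setting}
In~\cite{HS}, the algebra $W$ arises by homotopy transfer. Let $\Omega=\bigoplus_{k\ge0}\Omega^k$ be a graded supercommutative algebra generated by $\Omega^0$ and~$\Omega^1$. Let $d=\delta+d_0+d_1+\cdots$ be an odd square-zero derivation, with $\delta$ of degree~$-1$. The model is the de Rham complex of a supermanifold with a distribution and a chosen complement, where $k$ counts the one-forms annihilating the distribution.

Put $W=H(\Omega,\delta)$ and $A=W^0$. Fix a retraction $(i,p,h)$ onto~$W$, with $1-ip=\delta h+h\delta$ and $ph=0$. The transferred differential begins with
\[
d_0'=pd_0i,\qquad d_1'=p(d_1-d_0hd_0)i.
\]
Since $d_1'$ need not be a derivation, we work in $\Omega$ itself.

\numpar{The equation}
Write $f^{(k)}$ for the component of $f$ in~$\Omega^k$, and call a derivation of degree $-1$ a \emph{contraction}. An even closed element $\omega\in\Omega^{\ge2}$ is \emph{nondegenerate} if every $\delta$-cycle in $\Omega^1$ has the form $X\omega^{(2)}+\delta c$, with $X$ a contraction and $c\in\Omega^2$. In place of $G^2=0$, we ask that $G$ lie in $\Omega^{\ge2}$ after a change of frame:
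\begin{equation}\label{eq:frame}
H:=e^{-X}\bigl(\omega+(d+s)C\bigr)\in\Omega^{\ge2}.
\end{equation}
Here $C$ is an odd formal function with values in~$\Omega$, and $X$ is an even one with values in contractions. Neither has a constant term.

\begin{thm}\label{thm:flag}
If $\omega$ is nondegenerate, then~\eqref{eq:frame} has a solution with $C^{(0)}=i\alpha$ and $s^2=0$. The resulting $L_\infty$ structure on $A$ has $\mu_1=d_0'$. If moreover $W^4=0$, and $\pi\colon W^2\to A$ is an $A$-linear map sending $[\omega^{(2)}]$ to~$1$, then $\mu_2(\alpha,\alpha)=\pi(d_1'\alpha\cdot d_1'\alpha)$.
\end{thm}

\begin{proof}
Start from $s=0$, $C=i\alpha$, $X=0$. Suppose that $H^{(0)}$, $H^{(1)}$ and $s^2\alpha$ vanish in orders below~$n$. We make corrections of order~$n$, which preserve this.

Let $z=H_n^{(0)}$. Subtract $pz$ from $s\alpha$ and $hz$ from~$C$. This changes $H^{(0)}_n$ by $-ipz-\delta hz=-z$, so it now vanishes.

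Next, differentiating the definition of $H$ gives
\[
\bigl(e^{-X}(d+s)e^{X}\bigr)H=e^{-X}s^2C.
\]
The operator on the left is $s+d+Z$, where $Z$ has positive order and takes values in derivations of~$\Omega$. Every derivation maps $\Omega^{\ge2}=(\Omega^{\ge1})^2$ into~$\Omega^{\ge1}$. The component of degree zero and order $n$ is therefore
\[
\delta H^{(1)}_n=i(s^2\alpha)_n.
\]
Applying $p$ shows that both sides vanish. By nondegeneracy, $H^{(1)}_n=X_n\omega^{(2)}+\delta c$ for some $X_n$ and $c$ of order~$n$. Adding $X_n$ to $X$ and subtracting $c$ from $C$ removes $H_n^{(1)}$ without changing $H_n^{(0)}$ or~$s$. This completes the induction.

The first step gives $s_1\alpha=-d_0'\alpha$ and $C_1^{(1)}=-hd_0i\alpha$. Now apply $p$ to $\omega+(d+s)C=e^XH$. Degree one and order one give $d_1'\alpha=[X_1\omega^{(2)}]$. Degree zero and order two give $s_2\alpha=\frac12[X_1^2\omega^{(2)}]$. The commutator of a contraction with $\delta$ is a derivation of degree $-2$, hence zero, so contractions act on~$W$. Applying $X_1^2$ to $[\omega^{(2)}]^2=0$ yields $(d_1'\alpha)^2=-2[\omega^{(2)}]\,s_2\alpha$, which is the formula for~$\mu_2$.
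\end{proof}

The proof allows $X$ to be drawn from any space of contractions that suffices for nondegeneracy. Suppose $\delta=0$, $\Omega^{\ge3}=0$, and $\Omega^2$ is freely generated by $\omega$ over~$A$. Then we may take $C=\alpha$, and $G^2=e^X(H^2)=0$, so we recover~\eqref{eq:s}.

\subsection{Uniqueness}

Equation~\eqref{eq:frame} makes sense over any $L_\infty$ algebra~$L$: we take $s$ to be its vector field, and $C,X$ to be functions of its generic element~$\beta$. The linear term of a solution gives a chain map $\ell\colon L\to A$, with $\ell\beta=pC^{(0)}_1$.

\begin{prop}\label{prop:unique}
If $\ell$ is a quasi-isomorphism, then $L$ is quasi-isomorphic as an $L_\infty$ algebra to the algebra $A$ of Theorem~\ref{thm:flag}. In particular, the latter is independent of choices.
\end{prop}

\begin{proof}
We use the standard path space argument. Let $J\subset\C[t,dt]$ be the ideal of forms that pull back to zero at $t=0$ and $t=1$. Put
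\[
P=\{(b,a)\in L\oplus A[t,dt]: a|_{t=0}=\ell b\},
\]
with generic element $(\beta,\gamma)$, and write $\alpha=\gamma|_{t=1}$. The map $(\beta,\alpha)\colon P\to L\oplus A$ is onto, with kernel $A\otimes J$. Lift the vector field of $L\oplus A$ to~$P$. If $(C',X')$ is the solution over~$A$, then
\[
i\gamma+(1-t)(C-i\ell\beta)+t(C'-i\alpha),\qquad (1-t)X+tX'
\]
solve~\eqref{eq:frame} in $\Omega[t,dt]$ modulo~$J$. Run the induction of Theorem~\ref{thm:flag} from this starting point, with $\gamma$ in place of~$\alpha$. All errors, and hence all corrections, have coefficients in~$J$. We obtain an $L_\infty$ structure on $P$ that extends its natural differential, and for which both projections are strict morphisms. They are quasi-isomorphisms by the Poincar\'e lemma in~$t$ and the hypothesis on~$\ell$.
\end{proof}

\section{Supergravity in eleven dimensions and its twists}
\label{sec:sugra}

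\subsection{Polynomial superfields}

\numpar{The untwisted theory}
Let $S$ and $V$ be the spinor and vector representations of $\operatorname{Spin}(11)$, with bracket $[-,-]\colon\operatorname{Sym}^2S\to V$. The de Rham complex of superspace is $\Omega=C^\infty(\R^{11})[\theta,\lambda,v]$, with $\theta,v$ odd, $\lambda$ even, and
\[
d\theta=\lambda,\qquad dx=v-[\lambda,\theta],\qquad dv=[\lambda,\lambda].
\]
The degree counts factors of~$v$. Thus $A=C^\infty(\R^{11})[\theta]\otimes\cO(Y)$, where $Y=\{[\lambda,\lambda]=0\}$. This is the canonical multiplet of~\cite{HS}.

Put $B_{ab}=\lambda\Gamma_{ab}\lambda$ and $\omega=B_{ab}v^av^b$. By~\cite[\S3]{MSX} (see also~\cite[\S11]{Br}), the $\C[\lambda]$-module $H(\C[\lambda,v],\delta)$ is generated by the cycles $1$, $\partial\omega/\partial v^a$ and~$\omega$, and the last generates a free $\cO(Y)$-module. So $\omega$ is closed and nondegenerate, and all of Theorem~\ref{thm:flag} applies. We make every choice on $\C[\lambda,v]$ and extend it linearly over functions of $(x,\theta)$. The brackets, $C$ and $X$ are then supertranslation-equivariant polydifferential operators.

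\numpar{The two twists}
A nonzero $Q\in Y$ acts on $\Omega$ by the odd derivation with $\cQ\theta=-Q$, $\cQ x=-[Q,\theta]$ and $\cQ\lambda=\cQ v=0$. The twist $A^Q$ is obtained by adding $\cQ$ to~$\mu_1$. There are two orbits of such $Q$ under $\C^\times\times\operatorname{Spin}(11)$~\cite{ESW}. For each we choose decompositions
\[
S=S_0\oplus S_1\oplus S_2,\qquad V=V_1\oplus V_2,
\]
where $S_0$ is the tangent space to the orbit, $S_0\oplus S_1=\ker[Q,-]$, $V_2=[Q,S_2]$, and
\[
[S_1,S_1]\subset V_1,\qquad [S_1,S_2]=0.
\]

For the maximal twist, $S_1=0$, and $B|_{\lambda=Q}$ is a two-form of rank two whose kernel is~$V_2$. We take $V_1$ to be the complex conjugate of~$V_2^\perp$.

For the minimal twist, write $V=U\oplus\C\oplus U^\vee$ with $U=\C^5$, so that $S=\wedge^\bullet U$ and $Q=1$. The bracket $[\wedge^jU,\wedge^kU]$ lies in $U^\vee$, $\C$ or $U$ when $j+k$ is $4$, $5$ or $6$ respectively, and vanishes otherwise. We take $S_0=\wedge^{\le2}U$, $S_1=\wedge^3U$, $S_2=\wedge^{\ge4}U$ and $V_1=U$.

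\numpar{The twisted superspaces}
Subscripts on coordinates now denote components in these decompositions. Substituting
\[
\lambda\mapsto Q+\lambda_1,\qquad\theta\mapsto\theta_1+\theta_2,\qquad v\mapsto v_1
\]
defines a map of differential algebras $\eps$ from $(\Omega,d+\cQ)$ onto $\Omega_Q=C^\infty(\R^{11})[\theta_1,\theta_2,\lambda_1,v_1]$, where
\[
d\theta_1=\lambda_1,\quad d\theta_2=0,\quad dx=v_1-[\lambda_1,\theta_1]-2[Q,\theta_2],\quad dv_1=[\lambda_1,\lambda_1].
\]
This is the de Rham complex of the superspace of $\Pi S_1\oplus V_1$, with $\theta_2$ supplying the antiholomorphic and topological one-forms. Put $\omega_Q=\eps\omega$.

For the maximal twist, $\Omega_Q$ is the de Rham complex of $\C^2\times\R^7$ and $\omega_Q$ is a constant holomorphic volume form. Our construction gives Poisson--Chern--Simons theory.

For the minimal twist, $\lambda_1$ is a skew $5\times5$ matrix $(\lambda_{ab})$, the quadrics $[\lambda_1,\lambda_1]$ are its $4\times4$ Pfaffians, and $\omega_Q$ is a nonzero multiple of $\lambda_{ab}v^av^b$. The syzygies of these Pfaffians are generated by the rows of the matrix~\cite{BE}. In other words, the cycles of degree one are generated by the $\lambda_{ab}v^b$, so $\omega_Q$ is nondegenerate.

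Let $A_Q$ be the $L_\infty$ algebra attached to $(\Omega_Q,\omega_Q)$. The next theorem extends the free-field result of~\cite{SW} to the interactions.

\begin{thm}\label{thm:twist}
For both twists, $A^Q$ and $A_Q$ are quasi-isomorphic as $\mathbb{Z}/2$-graded $L_\infty$ algebras. In particular, the maximal twist is Poisson--Chern--Simons theory.
\end{thm}

\begin{proof}
By equivariance, the untwisted pair $(C,X)$ solves~\eqref{eq:frame} for $(\Omega,d+\cQ)$ over~$A^Q$. By Proposition~\ref{prop:unique}, we may replace it by any other output of Theorem~\ref{thm:flag} for $(\Omega,d+\cQ)$.

Identify contractions with $\Omega^0\otimes V$. Differentiating $\delta\omega=0$ along $\rho\in S$ shows that the contraction $[\lambda,\rho]$ sends $\omega$ to a boundary. Hence the $\Omega^0$-span of $V_1$ and $[\lambda-Q,S_2]$ suffices for nondegeneracy, and we draw $X$ from it. These contractions descend to~$\Omega_Q$, because $\eps[\lambda-Q,S_2]=0$. So $(\eps C,\eps X)$ solves~\eqref{eq:frame} in~$\Omega_Q$. By Proposition~\ref{prop:unique} again, it remains to show that $\eps\colon A^Q\to A_Q$ is a quasi-isomorphism of complexes.

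The differential of $A^Q$ is $(\lambda-Q)\cdot\partial_\theta-[\lambda+Q,\theta]\cdot\partial_x$. The first term lowers the degree in $\theta$ and the second raises it. That degree is bounded, so it is enough to treat the first term. This is the Koszul differential of $\lambda-Q$ on~$\cO(Y)$, whose homology can be computed in the formal neighbourhood of~$Q$.

Write $\lambda-Q=\lambda_0+\lambda_1+\lambda_2$. Near~$Q$, the group action identifies $Y$ with the product of $S_0$ and the slice $Y\cap\{\lambda_0=0\}$. So the components of $\lambda_0$ form a regular sequence, and dividing by $(\lambda_0,\theta_0)$ is a quasi-isomorphism. The equations of the slice are
\[
2[Q,\lambda_2]+[\lambda_2,\lambda_2]+[\lambda_1,\lambda_1]=0.
\]
Near~$Q$, their $V_2$ component is equivalent to $\lambda_2=0$, which leaves $[\lambda_1,\lambda_1]=0$. The quotient is therefore the corresponding Koszul complex for~$A_Q$, and the quotient map is~$\eps$.
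\end{proof}

\numpar{Failure of the Leibniz rule}\label{p:leibniz}
The algebra $A$ is generated in form degrees zero and one, while $W^1$ begins in form degree three. If $d_1'$ were a derivation, it would vanish on~$A$, and so would~$\mu_2$. This would contradict Theorem~\ref{thm:twist}, since the Poisson bracket is nonzero on holomorphic functions.

\subsection{Cederwall's equation}

\numpar{Non-minimal superfields}
Now let $A$ consist of the Dolbeault forms on the smooth locus $\{B\neq0\}$ of~$Y$, depending smoothly on $(x,\theta)$. Its differential is $d_0=\lambda\cdot\partial_\theta-[\lambda,\theta]\cdot\partial_x+\bar\partial$. Cederwall gives explicit supertranslation-invariant derivations $R^a$ and~$T$, even and odd respectively, that satisfy
\begin{gather*}
B_{ab}[d_0,R^b]=0,\qquad R^a(B_{ab})=0,\\
B_{ab}R^aR^b=\tfrac32[d_0,T],\qquad Tf\cdot Tg=0
\end{gather*}
\cite[\S\S2.1, 3.1 and Appendix B]{Ce2}. We use these identities only to recognize his theory.

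Let $W^1$ be generated over $A$ by odd symbols~$e_a$, with $e_a\Phi^a=0$ whenever $B_{ab}\Phi^b=0$. It is locally free of rank two, so~\eqref{eq:rank} holds. Let $W^2$ be freely generated by~$\omega$, and set
\[
e_ae_b=-B_{ab}\,\omega,\qquad de_a=d\omega=0,\qquad df=d_0f+e_aR^af+\tfrac32\,\omega\,Tf.
\]
The second identity makes $d$ well defined on~$W^1$, and the first and third give $d^2=0$. So Theorem~\ref{thm:main} applies, with $\tau=\frac32T$. By the fourth identity, the only brackets are the three in~\eqref{eq:HS}. The Maurer--Cartan equation $s\Psi=0$ is
\[
\bigl(1+\tfrac32T\Psi\bigr)d_0\Psi+\tfrac12B_{ab}R^a\Psi\,R^b\Psi=0.
\]
This is exactly equation~(3.10) of~\cite{Ce2}, the field equation of the quartic action after the field redefinition made there.

\numpar{The maximal twist again}
We have not compared the polynomial and non-minimal models with each other, so we also check Costello's proposal in the latter. Let $\eps$ pull forms back to the point $\lambda=Q$ and restrict $\theta$ to~$S_2$. Every term of $R^a$ and $T$ contains a factor $d\bar\lambda$, except for the term $\eta^{-1}\bar B^{ab}\partial_b$ of~$R^a$, where $\eta=B_{ab}\bar B^{ab}$~\cite[(2.1), (3.6)]{Ce2}. Since $\bar B$ is decomposable,
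\[
\eps T=0,\qquad \eps\bigl(B_{ab}R^a\Psi\,R^b\Psi\bigr)=\frac{1}{2\eta}\,\bar B^{ab}\,\partial_a(\eps\Psi)\,\partial_b(\eps\Psi).
\]
Here $\bar B$ spans $\wedge^2V_1$. So $\eps$ is a strict morphism from the maximal twist of Cederwall's theory to Poisson--Chern--Simons theory.

To see that it is a quasi-isomorphism, grade by the degree in $\theta$ minus the Dolbeault degree. The leading differential is $\bar\partial+(\lambda-Q)\cdot\partial_\theta$. By the Dolbeault lemma with parameters, it computes the hypercohomology of the holomorphic Koszul complex of $\lambda-Q$. The homology sheaves of that complex are supported at~$Q$, where the local computation in the proof of Theorem~\ref{thm:twist} applies.

\end{document}
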